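# De Sitter Holography at the Critical Level beyond the Three-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hikida, Nishioka, Takayanagi and Taki found that SU(2) Chern-Simons theory at level $k\to-2$ reproduces Einstein gravity on $\mathbb S^3$ with at most two circular defects. We define this limit on other topologies by Borel summation. We show that it reproduces the classical action of every closed smooth solution of three-dimensional Euclidean de Sitter gravity, and of Seifert fibered solutions with any number of conical defects. The result extends to SU($N$) higher spin gravity with generic charges. It also holds for a defect along the figure-eight knot, throughout the spherical range of cone angles.

## Introduction

The dS/CFT correspondence [1] relates gravity on de Sitter space to a Euclidean CFT, whose central charge is imaginary when the bulk is three-dimensional. Using the Chern-Simons descriptions of gravity and of WZW models [2], Hikida, Nishioka, Takayanagi and Taki [3,4] identified the classical limit with the critical level limit $k\to-N$ of the SU($N$) model. They continued the modular $\mathcal S$-matrix in $k$ and recovered the action of $\mathbb S^3$ with one or two unknotted Wilson loops. Complex saddles of this duality were studied in [5].

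Other topologies have been treated in different formulations. Lens spaces were analyzed at large level in [6]. Recently Chandra, Liska and Post [7] conjectured that a product of two continued Virasoro TQFT amplitudes grows with the spherical volume. Their checks in Einstein gravity include two graphs, the Hopf and Whitehead links, the trefoil, figure-eight and three-twist knots, lens spaces, and four surgeries on the trefoil.

For the proposal of [3], there is an obstacle to going further. A general partition function is a sum over the integrable representations at level $k$, which has no meaning near $k=-N$. We remove this obstacle by continuing the Borel sum of perturbation theory. With $S=\pi L/2G_N$ the de Sitter entropy and $I_{\rm G}$ the on-shell action, we obtain three results.

1. For $N=2$ and **every** closed smooth solution $M$ of the Einstein equation,
$$|Z_{\rm CSG}[M]|=S^{O(1)}\exp\frac{S}{|\pi_1(M)|}=S^{O(1)}e^{-I_{\rm G}}.$$
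The agreement with $e^{-I_{\rm G}}$ persists for spherical Seifert geometries with any number of conical deficits along the fibers.
2. For every $N$ and generic charges, the same limit gives the action of higher spin solutions on these manifolds.
3. For $N=2$ it gives the action of the figure-eight cone manifold for all angles $2\pi/3<\alpha<4\pi/3$.

Here $S^{O(1)}$ denotes a factor bounded above and below by powers of $S$. The first result replaces the examples of [3,7] by the full class of smooth saddles. To our knowledge the second has no counterpart beyond two loops in $\mathbb S^3$ and lens spaces. The volume in the third was obtained from Virasoro TQFT in [7]. What is new is that SU(2) perturbation theory itself determines it.

## Chern-Simons Gravity at Complex Level

Set $K=k+N$ and $h=2\pi i/K$. Consider a rational homology sphere with Wilson loops of highest weights $\lambda_i$. The expansion about the trivial connection is a series in $h$ with coefficients polynomial in the $\lambda_i$, so it makes sense for real weights. Let $Z(K)$ be its Borel sum at $K>0$, continued analytically in $K$. If $K>0$ is a Stokes line, we take either lateral sum. This use of resummation follows [8]. We define
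$$Z_{\rm CSG}(K)=Z(K)\,\overline{Z(\bar K)} .\tag{1}$$
This is the analytic continuation of $|Z|^2$ from real level, and it is independent of orientation and framing. The holographic limit of [3] is
$$K=\frac{2\pi i}{t},\qquad t=\frac{S}{2|\rho|^2}\to\infty ,\tag{2}$$
where $\rho$ is the Weyl vector. For $N=2$ we have $t=S$.

Let $M$ be Seifert fibered over $\mathbb S^2$ with nonzero Euler number of absolute value $\mathsf e$. Mark $m$ fibers, of multiplicities $p_i\ge1$, including all exceptional fibers and all fibers carrying a loop. Put $\nu_i=(\lambda_i+\rho)/p_i$, with $\lambda_i=0$ when there is no loop. We use the known formula for the trivial connection contribution [9,10,11]. For one orientation of $M$ it reads
$$Z=\mathcal N e^{h\phi}I(h),\qquad I(h)=\int_{\mathfrak t}dy\;e^{-\mathsf e|y|^2/2h}F(y),\tag{3}$$
$$F(y)=\frac{\prod_{i=1}^m A_{\nu_i}(y)}{A_\rho(y)^{m-2}},\qquad A_\nu(y)=\sum_{w\in W}\epsilon(w)e^{(w\nu,y)} .$$
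Here $\mathfrak t$ is the real Cartan subalgebra, $\mathcal N\neq0$ is independent of $h$, and $\phi$ is a real framing constant.

The function $F$ is Weyl invariant, and its poles lie on $(\alpha,y)\in2\pi i\,\mathbb Z_{\ne0}$ for roots $\alpha$. We may therefore integrate over $e^{i\vartheta}\mathfrak t$ with $|\vartheta|<\pi/2$ and $|2\vartheta-\arg h|<\pi/2$. This defines $I(h)$ for $|\arg h|<3\pi/2$. In polar coordinates $I$ is a Laplace transform in $|y|^2$, so it is the Borel sum of its expansion. Rotating $K$ from the positive axis to (2) gives
$$Z_{\rm CSG}=|\mathcal N|^2\,I(t)\,I(e^{-i\pi}t).\tag{4}$$

## Holographic Limit on Seifert Manifolds

For $N=2$ write $n_i=2j_i+1>0$, which equals $\sqrt{1-8G_NE_i}$ in the dictionary of [3], and $\nu_i=n_i/p_i$. After rescaling $y$,
$$I(h)=\int dy\,e^{-\mathsf ey^2/h}F(y),\qquad F(y)=\frac{\prod_i2\sinh\nu_iy}{(2\sinh y)^{m-2}} .$$
Fibers with $\nu_i=1$ drop out. When all $n_i\le1$, we can thus assume either that $m=2$ or that at least three $\nu_i$ are not integers.

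For $m=2$ the integral is Gaussian, and
$$|Z_{\rm CSG}|\propto t\,\sinh^2\frac{t\nu_1\nu_2}{2\mathsf e}.\tag{5}$$
This contains the results of [3] for the unknot and the Hopf link.

Now suppose that at least three $\nu_i$ are not integers. We allow $n_i>1$. Define
$$\chi=2-\sum_i(1-\nu_i).$$
For $\operatorname{Re}y>0$,
$$F(y)=e^{\chi y}(1-e^{-2y})^{2-m}\prod_i(1-e^{-2\nu_iy}).\tag{6}$$
If $\chi>0$, the Gaussian peaks at $y=\pm t\chi/2\mathsf e$ give
$$I(t)\simeq2\sqrt{\pi t/\mathsf e}\;e^{t\chi^2/4\mathsf e}.$$
If $\chi\le0$, then $F$ is nonnegative and bounded on the real line, so $I(t)=t^{O(1)}$.

The second factor in (4) needs more care, because exponential decay there would change the answer. Only finitely many terms in the expansion of (6) fail to decay. We can therefore write
$$F(y)=c_0+\sum_{\mu>0}2c_\mu\cosh\mu y+R(y),$$
where the sum is finite and $R$ is even and decays exponentially on each ray $|\arg y|<\pi/2$. Then
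$$I(e^{-i\pi}t)=-i\sqrt{\frac{\pi t}{\mathsf e}}\Big(c_0+2\sum_\mu c_\mu e^{-t\mu^2/4\mathsf e}\Big)+\int_{e^{-i\pi/3}\mathbb R}dy\,e^{\mathsf ey^2/t}R(y).$$
Since $\operatorname{Re}y^2\le0$ on the contour, Taylor's theorem gives the asymptotic expansion of the last integral:
$$\sum_{l\ge0}\frac{M_l}{l!}\Big(\frac{\mathsf e}{t}\Big)^l,\qquad M_l=\int_{\mathbb R}dy\,y^{2l}R(y).$$
Such expansions are familiar for Mordell integrals [12].

Suppose that all $M_l$ vanished. The Fourier transform of $R$ is even and analytic in a strip, so it would vanish, and hence $R=0$. But $F$, and therefore $R$, has a pole at $y=i\pi$, because three of the $\nu_i$ are not integers. Thus $I(e^{-i\pi}t)$ is asymptotic to a nonzero multiple of a power of $t$, and we conclude that
$$|Z_{\rm CSG}|=S^{O(1)}\exp\left[S\,\frac{\max(\chi,0)^2}{4\mathsf e}\right].\tag{7}$$

We can also determine the prefactor when
$$m\ge3,\qquad\nu_i<1,\qquad0<\chi<2\min_i\nu_i .\tag{8}$$
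In this range $R=F-2\cosh\chi y$. By (6), $F\le e^{\chi|y|}$ on the real line, so $R<0$ and $M_0<0$. Hence
$$|Z_{\rm CSG}|\simeq2|\mathcal N|^2|M_0|\sqrt{\pi S/\mathsf e}\;e^{S\chi^2/4\mathsf e}.\tag{9}$$

## Gravity on Spherical Cone Manifolds

A solution of the Einstein equation is locally a sphere of radius $L$. With the defect lines excluded from the integral, as in [3], its action is
$$I_{\rm G}=-S\,\frac{\rm Vol}{2\pi^2L^3}.$$

For $m=2$, $M$ is a lens space with $|\pi_1|=\mathsf ep_1p_2$. The solution is a quotient of the two-defect metric of [3]. Its volume is $2\pi^2L^3n_1n_2/|\pi_1|$, so $-I_{\rm G}=S\nu_1\nu_2/\mathsf e$, in agreement with (5).

For $m\ge3$, let $\Sigma$ be a two-sphere of unit curvature with cone angles $2\pi\nu_i$. When all $\nu_i<1$, such a metric exists exactly in the range (8) [13]. By Gauss-Bonnet its area is $2\pi\chi$. Choose a connection form $\theta$ on $M$ with period $2\pi$ on a generic fiber and $d\theta=(\mathsf e/\chi)\,{\rm vol}_\Sigma$. The metric
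$$ds^2=\frac{L^2}{4}\Big[ds_\Sigma^2+\frac{\chi^2}{\mathsf e^2}\theta^2\Big]$$
is locally the Hopf form of the round metric. Its cone angle around the $i$-th fiber is $2\pi p_i\nu_i=2\pi n_i$. Its volume is $(L^3/8)(2\pi\chi)(2\pi\chi/\mathsf e)$, which gives
$$-I_{\rm G}=S\,\frac{\chi^2}{4\mathsf e}.\tag{10}$$
This is the exponent in (7). The same computation applies to conical excesses whenever $\Sigma$ exists. If $\chi>0$ but $\Sigma$ does not exist, (7) still holds, but we do not claim a real saddle.

A closed smooth solution is a quotient $\mathbb S^3/\Gamma$. It is either a lens space or is fibered over $\mathbb S^2$ with multiplicities $(2,2,p)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ [14]. Each triple satisfies (8) with $\nu_i=1/p_i$, and comparing volumes gives $\chi^2/4\mathsf e=1/|\Gamma|$. This proves the first result. For example, the Poincaré sphere has $\chi=\mathsf e=1/30$, and the exponent is $S/120$. All remaining smooth manifolds of the type in (3) have $\chi\le0$. They carry no solution, and (7) shows no exponential growth.

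Torus knots and links are also included. For the $(p,p')$ torus knot, $\mathsf e=1/pp'$ and $\chi=n-1+1/p+1/p'$. The resulting volume agrees with [15] in the cases treated there.

## Higher Spin Gravity

Let $N$ be arbitrary, $m\ge3$, and let the $\nu_i$ be strictly dominant. The role of $\chi$ is played by
$$\xi=\sum_i\nu_i-(m-2)\rho ,$$
which we assume to be strictly dominant. We will show that
$$|Z_{\rm CSG}|\simeq{\rm const}\cdot|C(\nu)|\,S^{(N-1)/2}\exp\left[S\,\frac{|\xi|^2}{4\mathsf e|\rho|^2}\right]\tag{11}$$
for all such weights outside a proper real-analytic subset. This subset is also proper within the Einstein family $\nu_i\propto\rho$. The function $C$ is defined below.

Shift the contour in (3) by $i\varepsilon\rho$, with $\varepsilon$ small, and divide it into Weyl chambers. By Weyl invariance each piece is equivalent to $y=y_0+e^{i\vartheta}x$, with $x$ dominant and $y_0$ a Weyl image of $i\varepsilon\rho$. On it, $z_\alpha=e^{-(\alpha,y)}$ is bounded and stays away from $1$ for every positive root. Moreover $F$ is a finite sum of terms
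$$\pm e^{(\gamma,y)}\prod_{\alpha>0}(1-z_\alpha)^{2-m},\qquad\gamma=\sum_iw_i\nu_i-(m-2)\rho .$$

For the first factor of (4) take $\vartheta=0$. Then $|F|\le{\rm const}\cdot e^{(\xi,x)}$, and $Fe^{-(\xi,y)}\to1$ deep inside the chamber. The Gaussian peak $x=t\xi/\mathsf e$ lies there, so
$$I(t)\simeq|W|\,(2\pi t/\mathsf e)^{(N-1)/2}e^{t|\xi|^2/2\mathsf e}.$$

For the second factor take $\vartheta=-\pi/3$, and use coordinates $y_a=(\alpha_a,y)$ associated with the simple roots. Write each $(1-z_\alpha)^{2-m}$ as a polynomial plus $z_\alpha^P$ times a bounded function, with $P$ large, and multiply out. In each resulting term, each $y_a$ is of one of two types.

- If $\alpha_a$ occurs in a root whose remainder $z_\alpha^P$ is present, the term decays exponentially along $y_a$.
- Otherwise the term depends on $y_a$ only through $e^{\gamma'_ay_a}$. Here $\gamma'_a$ is $(\gamma,\omega_a)$ minus a nonnegative integer, with $\omega_a$ the fundamental weight.

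We exclude the hyperplanes $\gamma_a'=0$. If $\gamma_a'<0$ the term already decays. If $\gamma_a'>0$, we rotate the ray of $y_a$ from the direction $-\pi/3$ to $-2\pi/3$, after which it decays.

These rotations are allowed. Indeed $(y,y)=\sum(\omega_a,\omega_b)y_ay_b$ has positive coefficients, so its real part tends to $-\infty$ quadratically when all rays have directions in $[-2\pi/3,-\pi/3]$. For the same reason $e^{\mathsf e(y,y)/2t}$ is bounded uniformly for $t\ge1$. Dominated convergence now gives
$$I(e^{-i\pi}t)\to C(\nu).$$
Each term of $C$ is a product of factors $e^{\gamma'_ay_{0,a}}/\gamma_a'$ and an integral holomorphic in $\nu$. Hence $C$ is meromorphic.

The argument for this limit did not use dominance of $\xi$. When the $\nu_i$ are small, all $\gamma'_a$ are negative and $C=\int_{\mathfrak t}F$. This is positive, since $A_\nu>0$ in the open chamber. Therefore $C$ does not vanish identically, even on the family $\nu_i\propto\rho$. Together with (2), this proves (11).

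We now compute the gravity side. Let $e^{\varphi_a}|d\zeta|^2$, for $a=1,\dots,N-1$, be metrics on the base with cone angles $2\pi(\nu_i,\alpha_a)$ that solve the Toda equations
$$-\partial_\zeta\partial_{\bar\zeta}\varphi_a=\sum_b(\alpha_a,\alpha_b)e^{\varphi_b}.$$
For $\nu_i\propto\rho$, solutions are constant multiples of $ds^2_\Sigma$. They also exist for general weights when $\xi$ is small, since the weighted Moser-Trudinger inequality then makes the Toda functional coercive [13,16].

Define a Cartan-valued form $B$ and an off-diagonal form $\Phi$ by
$$(\alpha_a,B)=\frac{1}{2i}(\partial-\bar\partial)\varphi_a,\qquad\Phi=\sum_ae^{\varphi_a/2}(E_a\,d\zeta-E_{-a}\,d\bar\zeta).$$
The Toda equations say that $A=iB+\Phi$ is flat, and in particular $\Phi\wedge\Phi=-i\,dB$. Gauss-Bonnet for each metric gives $\int dB=-2\pi\xi$.

The form $dB+(\xi/\mathsf e)d\theta$ on the base therefore has zero integral and is exact. So there is a Cartan-valued form $\eta$ on $M$, equal to $(\xi/\mathsf e)\theta$ plus a form from the base, with $d\eta=-dB$. Then $\bar A=i(B+\eta)$ is flat. Neither $\Phi$ nor $\eta$ contributes to a shrinking meridian, so $A$ and $\bar A$ both have the conical singularity of weight $p_i\nu_i=\lambda_i+\rho$.

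For two flat connections the first-order gravity action is proportional to $\int{\rm Tr}(A-\bar A)^3$. Here
$$\int_M{\rm Tr}(\Phi-i\eta)^3=3\int_M{\rm Tr}\,\eta\wedge d\eta=\frac{12\pi^2|\xi|^2}{\mathsf e}.$$
The round sphere has $\xi=2\rho$, $\mathsf e=1$ and $-I_{\rm G}=S$, which fixes the normalization. Thus
$$-I_{\rm G}=S\,\frac{|\xi|^2}{4\mathsf e|\rho|^2},$$
in agreement with (11).

## A Knotted Defect

We return to $N=2$ and place the loop on the figure-eight knot, whose complement is not Seifert fibered. Let $0<n<1$ and $\alpha=2\pi n$. Habiro's formula [17] gives the perturbative series as
$$\sqrt{\frac2K}\,\sin\frac{\pi n}{K}\sum_{l\ge0}T_l,\qquad T_l=\prod_{a=1}^l4\sin\frac{\pi(a+n)}{K}\sin\frac{\pi(a-n)}{K}.\tag{12}$$

Let $s(x)$ be the double sine function [18] with poles at $-\mathbb Z_{\ge0}-K\mathbb Z_{\ge0}$. It obeys
$$s(x+1)=2\sin\tfrac{\pi x}{K}\,s(x),\qquad s(x+K)=2\sin\pi x\;s(x),\qquad s(x)s(1+K-x)=1 .$$
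With $f(u)=s(u+n)s(u-n)$, these give $T_l=f(l+1)/f(1)$ and $f(1)=\sin(\pi n/K)/\sin\pi n$. Define
$$Z_\sigma=\sqrt{\frac2K}\,\sin\pi n\int du\,\big(\kappa(u)-\sigma\big)f(u),\qquad\kappa(u)=\frac1{1-e^{2\pi iu}} .\tag{13}$$
The contour runs upward and separates $u=1,2,\dots$ from all other poles. Its upper and lower ends lie in the sectors where the Gaussian behavior $e^{\mp i\pi u^2/K}$ of $f$ decays.

Integrals of this type, and their conjectural identification with Borel sums, are due to [19]. In the Appendix we prove that $Z_0$ is a lateral Borel sum of (12). The other one is $\overline{Z_0(\bar K)}=Z_1(K)$. Hence $Z_{\rm CSG}=Z_0Z_1$.

Now take $1/3<n<2/3$ and $K=2\pi i/t$. With $\tilde q=e^{-4\pi^2/t}$, the product formulas for $s$ read
$$s(x)=e^{-Q(x)}\frac{\prod_{a\ge1}(1-e^{t(x-a)})}{(e^{2\pi ix};\tilde q)_\infty}=e^{Q(x)}\frac{(\tilde qe^{-2\pi ix};\tilde q)_\infty}{\prod_{a\ge0}(1-e^{-t(x+a)})},\tag{14}$$
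where $Q(x)=\frac t4B_2(x)-\frac{i\pi}2(x-\frac12)-\frac{\pi^2}{6t}$ and $B_2$ is the Bernoulli polynomial. Uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$,
$$\log(z;\tilde q)_\infty=-\frac{t}{4\pi^2}{\rm Li}_2(z)+\frac12\log(1-z)+O(1/t).$$
Apart from the products over $a$, the two forms in (14) thus grow as $e^{tV_+}$ and $e^{tV_-}$, where
$$V_\pm(x)=\mp\tfrac14\big[B_2(x)-\pi^{-2}{\rm Li}_2(e^{\pm2\pi ix})\big].$$
For real $x$,
$$\mp\operatorname{Re}V_\pm(x)=r(x)\equiv\tfrac14\big[B_2(x)-B_2(\{x\})\big]\ge0 .$$
On the intervals $[-1,0]$, $[0,1]$ and $[1,2]$, $r$ equals $-x/2$, $0$ and $(x-1)/2$ respectively.

Put $\mu=\max(n-\frac12,0)$ and $u_0=\max(n,\frac12)+\delta$, with $\delta$ small. Take the contour up the line $\operatorname{Re}u=u_0$ to $u_0+i\delta$, and then horizontally to $-\infty+i\delta$. Call a contribution *negligible* if it is $O(e^{t(\mu+\delta')})$, where $\delta'\to0$ with $\delta$.

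The part with $\operatorname{Im}u\ge-\delta$ is negligible. On the horizontal ray, the first form of (14) bounds the growth rate of $s(x)$ by $-r(x)+\max(x-1,0)$, evaluated at the real part and up to an error vanishing with $\delta$. The sum of these rates at $x=u\pm n$ is at most $\mu+\delta/2$, and it falls quadratically at infinity. On the short vertical segment, the second form gives the rate $r(u_0+n)+r(u_0-n)\le\mu+\delta/2$.

On the remaining part, separate one factor of the denominator in the second form of (14):
$$f=\frac{f_1}{1-e^{-t(u-n)}}=f_1+\frac{f_1}{e^{t(u-n)}-1}.$$
For $\frac12\le\operatorname{Re}u\le\frac34$ and $\operatorname{Im}u\le-\delta$, the function $f_1$ is holomorphic, and uniformly
$$f_1\simeq g(u)e^{t\mathcal W(u)},\qquad\mathcal W(u)=V_-(u+n)+V_-(u-n),$$
$$g(u)=e^{-i\pi(u-1/2)}\prod_\pm\big(1-e^{-2\pi i(u\pm n)}\big)^{-1/2}.$$
Differentiation gives
$$\partial_y\operatorname{Re}\mathcal W(x-iy)=-\frac1{2\pi}\log\big|2\cos\alpha-2\cos2\pi(x-iy)\big| .\tag{15}$$

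Move the integral of the second term to $\operatorname{Re}u=3/4$. Its growth rate is $\operatorname{Re}\mathcal W-(\operatorname{Re}u-n)$, which by the formula for $r$ is at most $\mu$ on the real interval $[u_0,\frac34]$. This rate decreases down the line $\operatorname{Re}u=3/4$, because the modulus in (15) is at least $2|\cos\alpha|>1$ there. So the second term is negligible.

Move the integral of $f_1$ to $\operatorname{Re}u=1/2$. The connecting segment is again negligible. On the line $u=\frac12-iv/2\pi$, the function $\mathcal W$ is real and starts from $\mu$, and $g=(2\cosh v+2\cos\alpha)^{-1/2}$. By (15), $\mathcal W$ has a unique maximum at
$$\cosh v_*=\tfrac12-\cos\alpha,\qquad\mathcal W_*=\mu-\frac1{4\pi^2}\int_0^{v_*}dv\,\log(2\cosh v+2\cos\alpha)>\mu .$$
For small $\delta$ this maximum dominates everything else. There $g=1$, $\kappa=1/(1+e^{v_*})$ and $\partial_y^2\mathcal W=-2\sinh v_*$. Laplace's method gives
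$$|Z_{\rm CSG}|\simeq\frac{\sin^2(\alpha/2)}{(3-2\cos\alpha)\sinh v_*}\;e^{2S\mathcal W_*}.\tag{16}$$

The figure-eight cone manifold is spherical for $2\pi/3<\alpha<4\pi/3$. At $L=1$ its volume is [20]
$${\rm Vol}(\alpha)=\int_{2\pi/3}^\alpha d\alpha'\,\arccos(1+\cos\alpha'-\cos2\alpha')\qquad(\alpha\le\pi),$$
and ${\rm Vol}(\alpha)={\rm Vol}(2\pi-\alpha)+2\pi(\alpha-\pi)$ for $\alpha>\pi$.

On our side, $\mathcal W_*$ vanishes at $\alpha=2\pi/3$, and for $\alpha<\pi$
$$\frac{d(4\pi^2\mathcal W_*)}{d\alpha}=\int_0^{v_*}\frac{\sin\alpha\,dv}{\cosh v+\cos\alpha}=\arccos\frac{1+\cos\alpha\cosh v_*}{\cos\alpha+\cosh v_*}=\arccos(1+\cos\alpha-\cos2\alpha).$$
For $\alpha>\pi$, the integral in $\mathcal W_*$ is symmetric under $\alpha\to2\pi-\alpha$, and $4\pi^2\mu=2\pi(\alpha-\pi)$. Therefore $4\pi^2\mathcal W_*={\rm Vol}(\alpha)$ in the whole range, and the exponent in (16) is $-I_{\rm G}$. At $\alpha=\pi$ it equals $S/10$, as expected for an orbifold group of order ten.

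## Discussions

We have shown that the critical level limit of [3] gives the classical action on all smooth saddles and on large classes of singular ones. The only added ingredient is the definition (1) by Borel summation. We have not derived this definition from a CFT.

The figure-eight knot shows why resummation matters. At integer $n$ the knot invariant is a Laurent polynomial in $e^t$, whose growth rate is just its degree. At non-integer $n$ the Borel sum also contains the dual parameter $\tilde q$, which supplies the dilogarithms in the volume. A related self-duality of Borel sums was observed in [21].

This example also connects [3] with [7]. The Stokes jump $Z_0-Z_1$ is proportional to $\int f\,du$. This is the Andersen-Kashaev integral, which is also the Virasoro TQFT amplitude of this knot [22].

Several questions remain open. We have matched exponents, and we do not claim that the prefactors in (9), (11) and (16) are gravitational one-loop determinants. For $N\ge3$ we have not excluded that a particular smooth manifold lies in the exceptional set of weights. We expect (1) to give the spherical volume for other hyperbolic knots, but have proved it only for the figure-eight.

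## Appendix: Borel Summability for the Figure-Eight Knot

Write $\beta=1/K=|\beta|e^{i\gamma}$, $z=\beta u$ and $\ell(z)=\log(2\sin\pi z)$, with $\ell$ real on $(0,1)$. We prove Gevrey-1 bounds for $Z_0$ in a sector of opening greater than $\pi$.

The logarithmic derivative of the Gamma function product for $s$ [18] is
$$\frac{s'}{s}(x)=\log2+\sum_{a\ge0}\Big[\psi(x+aK)+\psi(1+K-x+aK)-2\log\big((a+\tfrac12)K\big)\Big].$$
Insert $\psi(y)=\log(y-\frac12)+O(|y|^{-2})$, valid for large $y$ with $|\arg y|\le\pi-\varepsilon$, and use the product formula for the cosine. This gives
$$f'/f=2\ell(z)+O(|u|^{-1}+|\beta|).\tag{17}$$
The estimate is uniform for $|u|\ge1$ on the paths below, which keep a fixed angular distance from the wedges containing the poles and zeros of $f$.

Away from the integers, $|\kappa|\le C$ in the upper half plane and $|\kappa|\le C|e^{-2\pi iu}|$ in the lower. For each $\gamma\in(-\pi/2,\pi/2]$ we construct an upper and a lower path from $u=0$ to infinity. Their unit tangents $\tau$ in the $u$-plane will satisfy, respectively,
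$$\operatorname{Re}(\tau\ell)\le-c(1+|z|),\qquad\operatorname{Re}\big(\tau(\ell-i\pi)\big)\le-c(1+|z|).\tag{18}$$
We use two elementary facts. In the second quadrant of $z$, $\operatorname{Im}\ell\ge\max(\arg z,\pi|\operatorname{Re}z|)$. For $\operatorname{Im}z>0$ and $\operatorname{Re}z\le1/3$, $\operatorname{Im}\ell>0$.

- *Upper path, $0<\gamma<\pi/2$.* Take $\tau=i$. Then $z$ runs along a ray in the open second quadrant.
- *Upper path, $-\pi/2<\gamma\le0$.* Take $\tau=i$ until $|z|=1/3$, and then $\tau=e^{i(3\pi/4-\gamma/2)}$. On the second segment $\ell$ has positive real and imaginary parts, while $\tau$ is in the second quadrant. At infinity $\tau\ell\simeq-\pi|z|$.
- *Upper path, $\gamma=\pi/2$.* Take $\tau=e^{i(\pi/2-\varepsilon)}$ with $\varepsilon$ small, and use $\operatorname{Re}\ell\le\log2+\pi\operatorname{Im}z$.
- *Lower path, $|\gamma|<\pi/2$.* Reflect the upper path for $-\gamma$. The extra term in (18) contributes $\pi\operatorname{Im}\tau<0$.
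- *Lower path, $\gamma=\pi/2$.* Take $\tau=-i$ until $z=1/3$, so that the left side of (18) is $-\pi$. Then take $\tau=e^{-i(\pi-\varepsilon)}$. On this segment $\operatorname{Re}\ell\ge c(1+|z|)$ and $\operatorname{Im}\ell\le\pi\operatorname{Re}z$, which suffices for small $\varepsilon$.

Changing $\gamma$ by $\Delta$ with $\tau$ fixed changes $\ell$ by $O(|\Delta|(1+|z|))$, so (18) is an open condition in $\gamma$. By compactness there is a $\gamma_0>0$ such that it holds uniformly on $-\pi/2+\gamma_1\le\gamma\le\pi/2+\gamma_0$, for every $\gamma_1>0$.

Let $1\le J\le\varepsilon_0|K|$, with $\varepsilon_0$ small. Move the contour in (13) past the poles $u=1,\dots,J$, onto these paths translated to start at $u_J=J+\frac12$. The residues give $f(1)\sum_{l<J}T_l$.

Beyond arclength $DJ$, with $D$ a large constant, the translation and the error in (17) change (18) by less than half its right side. The integrand therefore decays exponentially there. On the initial piece $\operatorname{Re}\tau\ge0$, $\operatorname{Re}\ell<0$ and $\operatorname{Im}\ell$ is bounded, so the integrand grows by at most $C^J$. Finally, integrating (17) along $[1,u_J]$ gives $|f(u_J)/f(1)|\le(CJ|\beta|)^{2J-1}$. Hence
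$$\Big|\frac1{f(1)}\int du\,\kappa f-\sum_{l<J}T_l\Big|\le(CJ|\beta|)^{2J-1}.$$

The partial sum is entire in $\beta$ and is bounded by $2$ for $|\beta|\le c/J$. It agrees with the formal series through order $\beta^{2J-1}$. By Cauchy's estimates, the same bound therefore holds with the partial sum replaced by the formal series truncated at order $\beta^{2J-2}$. For $J>\varepsilon_0|K|$ it follows from these coefficient estimates and the boundedness of the function, after enlarging $C$.

These are Gevrey-1 bounds on a sector of opening $\pi+\gamma_0-\gamma_1$. By Watson's theorem [23], $Z_0$ is the Borel sum of (12) in the directions $\gamma_1<\gamma<\gamma_0$. Since $\gamma_1$ is arbitrary, it is the lateral sum at real $K$.
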